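\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}

\title{Counting families of smooth projective curves by genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of irreducible components of the Hilbert scheme of smooth complex curves of degree $d$ and genus $g$ in $\PP^r$. Ellia, Hirschowitz and Mezzetti showed that this number admits no polynomial bound. We prove that it is at most $(2g)^{24g}$, uniformly in $d$ and $r$, and that this is sharp up to the constant in the exponent for every $r\ge 3$. The upper bound also holds for all Brill--Noether loci.

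In large projective spaces we find $g^{cg}$ components even for $d\ge(2-\varepsilon)g$, well inside the range where Severi asserted irreducibility.
\end{abstract}
\maketitle

\section{Introduction}

The classification of space curves by degree and genus goes back to Halphen and Noether. Let $\cH_{d,g,r}$ be the open subscheme of the Hilbert scheme of $\PP^r_\CC$ parametrizing smooth, connected, non-degenerate curves of degree $d$ and genus $g$. Its irreducible components are the families of the classical theory, and we write
\[
N(d,g,r)=\#\{\text{irreducible components of }\cH_{d,g,r}\}.
\]
For $r=3$, Gruson--Peskine \cite{GP} determined when this number is non-zero. Severi asserted that $N(d,g,r)=1$ whenever $d\ge g+r$. Ein proved this for $r=3,4$ \cite{Ein86,Ein87}, while an example of Harris shows that it fails in general. See \cite{FS,Keem} for more recent examples and further references.

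Much less is known about how large $N(d,g,r)$ can be. Ellia--Hirschowitz--Mezzetti \cite{EHM} proved that $N(d,g,3)$ is not bounded by any polynomial in $d$ and $g$. Allowing $r$ to grow, Fantechi--Pardini \cite{FP} found smooth curves lying on arbitrarily many components, and Vakil \cite{Vakil} showed that every singularity type over $\ZZ$ occurs. In the other direction, the estimates for Chow varieties of Catanese \cite{Cat} and Koll\'ar \cite[Exercise I.3.28]{Kol} give explicit upper bounds. Since $N(d,g,r)\le 1$ for $d>2g-2$, Koll\'ar's estimate leads to
\[
N(d,g,r)\le g^{O_r(g^2)}.
\]
In this article we close the gap between these results, and show that the true order of growth in the genus is $g^{\Theta(g)}$.

\subsection{Main results}

\begin{maintheorem}\label{thm:main}
There is a constant $c>0$ such that for every $r\ge 3$ and all $g$ sufficiently large in terms of $r$,
\[
g^{cg}\le \max_d N(d,g,r)\le (2g)^{24g}.
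\]
\end{maintheorem}

Both inequalities hold in a more precise form. Let $\cM^r_{g,d}\subset\cM_g$ be the Brill--Noether locus of curves carrying a linear series of degree $d$ and dimension $r$. These loci can also be reducible, see e.g.\ \cite{HT}.

\begin{maintheorem}[Upper bound]\label{thm:upper}
Let $g\ge2$. For all $d,r\ge1$, both $\cH_{d,g,r}$ and $\cM^r_{g,d}$ have at most $(2g)^{24g}$ irreducible components.
\end{maintheorem}

The lower bound does not require a special choice of degree. It holds for all large pairs $(d,g)$ in a cone.

\begin{maintheorem}[Lower bound]\label{thm:lower}
There is a constant $\lambda>0$ with the following property. For every $\Lambda>\lambda$ there exists $c>0$ such that
\[
N(d,g,r)\ge g^{cg}
\]
whenever $g$ is sufficiently large, $\lambda d\le g\le\Lambda d$ and $3\le r\le cg$.
\end{maintheorem}

Our last result shows that Severi's assertion fails by as much as Theorem~\ref{thm:upper} allows, already in a fixed projective space.

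\begin{maintheorem}[Curves of large degree]\label{thm:severi}
For every $\varepsilon>0$ there exist $r_0$ and $c>0$ with the following property. For every sufficiently large $g$ there is a degree $d\ge(2-\varepsilon)g$ such that
\[
N(d,g,r)\ge g^{cg}\qquad\text{for all } r_0\le r\le cg.
\]
\end{maintheorem}

The coefficient $2$ is optimal, since $N(d,g,r)\le1$ for $d>2g-2$. We have not tried to optimize the exponent $24$, and we do not know whether $\log \max_dN(d,g,r)/(g\log g)$ converges.

To prove Theorem~\ref{thm:upper}, we present a curve as a cover of $\PP^1$ and record the Taylor expansions of its holomorphic differentials along one fibre. Special linear series are detected by the vanishing of determinants in these coefficients. We bound the height of these determinants over the function field of any curve in the Hurwitz space, and then apply B\'ezout's theorem. The point is that the Hurwitz space has dimension $O(g)$, although the number of coefficients is much larger.

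For the lower bounds we follow the idea of Fantechi--Pardini \cite{FP} that deformations of a sufficiently ample curve on a surface extend to the surface. We apply it to covers of a fixed ball quotient, which are abundant for the same reason as in the count of hyperbolic manifolds by Burger--Gelander--Lubotzky--Mozes \cite{BGLM}. Two difficulties arise. The required ampleness must be uniform in the cover, and the surfaces do not embed in $\PP^3$. After projecting to $\PP^3$, a first-order deformation of the curve need no longer extend to the surface. We show by a residue computation at the pinch points that the additional deformations are obstructed. Obstructions for curves on special surfaces go back to Mumford \cite{Mum}, see also Mukai--Nasu \cite{MN}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects the facts we need on positivity, general projections and ball quotients. In Section~\ref{sec:hurwitz} we prove Theorem~\ref{thm:upper}. Section~\ref{sec:pinch} contains the obstruction argument in $\PP^3$. In Section~\ref{sec:many} we construct the components and prove Theorems~\ref{thm:main}, \ref{thm:lower} and~\ref{thm:severi}.

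\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}
We work over $\CC$ and write line bundles additively. When a smooth surface $S$ is understood, $K$ denotes its canonical bundle. For a generically finite morphism $f:S\to\PP^r$ we put $N_f=f^*T_{\PP^r}/T_S$. If $f$ embeds a smooth curve $C\subset S$ and is an immersion at each point of $C$, there is an exact sequence
\begin{equation}\label{eq:normal}
0\to N_{C/S}\to N_{C/\PP^r}\to N_f|_C\to0.
\end{equation}

\subsection{Positivity}
We use the following form of B\'ezout's theorem.

\begin{lemma}\label{lem:bezout}
Let $D$ be an ample line bundle on an irreducible projective variety $V$ of dimension $b$. The common zero locus of any set of sections of $D$ has at most $D^b$ irreducible components.
\end{lemma}

\begin{proof}
Finitely many sections suffice. Start with the list $\{V\}$ and treat the sections one at a time. Keep a member $W$ of the list if the section vanishes on it. Otherwise replace $W$ by the components of the zero locus of the section on $W$. The sum of the positive integers $D^{\dim W}\cdot W$ never increases, and the union of the final list is the common zero locus.
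\end{proof}

\begin{theorem}\label{thm:adjoint}
Let $S$ be a smooth projective surface and $N$ a nef line bundle on $S$.
\begin{enumerate}
\item (Reider \cite{Reider}) If $L$ is ample, then $K+4L+N$ is very ample.
\item (Ein--Lazarsfeld \cite{EL}) If $B$ is very ample, then $|K+4B+N|$ embeds $S$ as an intersection of quadrics.
\end{enumerate}
\end{theorem}

The next lemma is a standard argument from \cite{BEL}.

\begin{lemma}\label{lem:jets}
Let $W$ be a smooth projective variety and let $Z\subset W$ be smooth of pure codimension $2$. Let $D,M$ be line bundles such that $\cI_Z\otimes D$ is globally generated and $M-K_W-3D$ is ample. Then
\[
H^0(W,M)\to H^0(W,M\otimes\cO_W/\cI_Z^2)
\]
is surjective.
\end{lemma}

\begin{proof}
Let $\mu:W'\to W$ be the blow-up of $Z$, with exceptional divisor $E$. Then $\mu^*D-E$ is nef, and
\[
\mu^*M-2E=K_{W'}+3(\mu^*D-E)+\mu^*(M-K_W-3D).
\]
Kawamata--Viehweg vanishing gives $H^1(W,M\otimes\cI_Z^2)=0$.
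\end{proof}

\subsection{General projections}\label{sec:ordinary}
Let $H$ be a very ample line bundle on a smooth projective surface $S$, with $h^0(H)\ge4$. Let $f:S\to\PP^3$ be given by four general sections. By the general projection theorem (see \cite[Chapter 4, \S6]{GH} and \cite{MP}), $f$ is the normalization of a surface $\Sigma=\{F=0\}$ of degree $s=H^2$ with \emph{ordinary singularities}. That is, near each singular point there are analytic coordinates in which the equation of $\Sigma$ is
\[
xy,\qquad xyz\qquad\text{or}\qquad x^2-zy^2.
\]
The last two cases are the \emph{triple points} and the \emph{pinch points}. At a pinch point $f(u,v)=(uv,u,v^2)$. These germs are stable, so a small deformation of $f$ has the same normal forms, in coordinates depending holomorphically on the parameter \cite{MNB}.

Let $\Delta\subset\Sigma$ be the singular curve and let $D=f^{-1}(\Delta)$, both with their reduced structures. Let $Z\subset D$ be the finite set of points above the pinch points. The curve $D$ is smooth except for nodes above the triple points. Adjunction and the normal forms give
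\begin{equation}\label{eq:conductor}
D\sim(s-4)H-K,\qquad f_*\cO_S(-D)=\cI_\Delta/\cI_\Sigma .
\end{equation}
An \emph{adjoint form} is a form of degree $s$ vanishing on $\Delta$. By \eqref{eq:conductor} and the vanishing of $H^1(\PP^3,\cO)$, pull-back induces an isomorphism
\begin{equation}\label{eq:adjoints}
H^0(\PP^3,\cI_\Delta(s))/\CC F\;\cong\;H^0(S,sH-D)=H^0(S,K+4H).
\end{equation}

Since $dF$ vanishes on $\Delta$, it induces a map $f^*T_{\PP^3}\to\cO_S(sH-D)$. Away from $Z$ this map is surjective with kernel $T_S$. At a point of $Z$ we have $D=\{u=0\}$, the map is $(2v,-2v^2,-u)$, and its kernel is again $T_S$. Hence $dF$ identifies
\begin{equation}\label{eq:Nf}
N_f=\cI_Z(K+4H).
\end{equation}
In particular $\cI_Z(K+3H)$ is a quotient of $f^*(T_{\PP^3}(-1))$, so it is globally generated.

\subsection{Ball quotients}
By a \emph{ball quotient} we mean a smooth projective surface whose universal cover is the unit ball of $\CC^2$. Such a surface $X$ has ample canonical bundle, and $H^1(X,T_X)=0$ by Calabi--Vesentini \cite{CV}.

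Fix a ball quotient $X_0$ which maps onto a curve of genus at least $2$. An example is Hirzebruch's surface \cite{Hir}, the minimal resolution of the $(\ZZ/5)^5$-cover of $\PP^2$ branched along the six lines through four general points. Three concurrent lines give a map from this surface onto the Fermat quintic curve.

\begin{lemma}\label{lem:covers}
For large $n$, there are at least $n^{n/2}$ pairwise non-isomorphic surfaces among the connected \'etale covers of $X_0$ of degree $n$.
\end{lemma}

\begin{proof}
By Stein factorization, $\pi_1(X_0)$ surjects onto the fundamental group of a curve of genus at least $2$, and hence onto a free group of rank $2$. Send one generator to the cycle $(1\,2\cdots n)$ and the other to an arbitrary permutation. The stabilizers of $1$ are $n!$ distinct subgroups of index $n$. Each has at most $n$ conjugates, so there are at least $(n-1)!$ isomorphism classes of covers. It suffices to show that a given surface $X$ admits at most $e^{O(n)}$ covering maps of degree $n$ onto $X_0$.

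These maps are local isometries for the metrics induced from the ball. Let $\varepsilon$ be one tenth of the injectivity radius of $X_0$, and partition $X_0$ into finitely many sets of diameter at most $\varepsilon$. A maximal $\varepsilon$-separated subset of $X$ has $O(n)$ points, by comparing volumes. Suppose that two covering maps send each of these points to the same part. Then they are everywhere within distance $3\varepsilon$, so they lift to isometries of the ball at bounded distance from each other. Such isometries agree on the boundary, and hence are equal.
\end{proof}

\section{Counting on Hurwitz spaces}\label{sec:hurwitz}

In this section we prove Theorem~\ref{thm:upper}. Fix $g\ge2$, and put
\[
k=2g+1,\qquad b=2g-2+2k=6g.
\]

\subsection{Taylor expansions of differentials}
Let $\Hur$ be the Hurwitz space of tuples $(C,x,p_1,\dots,p_k)$, where $C$ is a smooth connected curve of genus $g$, the map $x:C\to\PP^1$ has degree $k$ and $b$ distinct branch points, and $p_1,\dots,p_k$ are the distinct points of $x^{-1}(0)$. It carries a universal family \cite{Ful}. The branch divisor defines a morphism
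\[
Q:\Hur\to\PP^b,
\]
which is finite \'etale over the open set of reduced divisors not containing $0$. A point of a fibre is determined by $b$ transpositions, so $\deg Q\le\binom k2^b$.

\begin{lemma}\label{lem:pencil}
Let $p_1,\dots,p_k$ be distinct points on a smooth connected curve $C$ of genus $g$. Then $(C,x,p_1,\dots,p_k)\in\Hur$ for some $x$.
\end{lemma}

\begin{proof}
The divisor $P=\sum p_i$ is very ample. The non-reduced members of $|P|$ form the dual hypersurface of $C$, which has degree $b$ and does not contain $P$. A general line through $P$ meets it in $b$ distinct points, and is the required pencil.
\end{proof}

Near $p_i$, a holomorphic differential on $C$ has an expansion $\sum_j a_{ij}x^j\,dx$. The coefficients with $1\le i\le k$ and $0\le j<2g$ embed $H^0(C,K_C)$ in $\CC^{2gk}$. Composing with the Pl\"ucker embedding, we obtain a morphism
\[
\Phi:\Hur\to\Gr(g,2gk)\subset\PP^R.
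\]

\begin{lemma}[Height of the determinants]\label{lem:height}
Let $T$ be a smooth projective curve, and let $T\dashrightarrow\Hur$ be a rational map. Then the induced morphisms $Q_T:T\to\PP^b$ and $\Phi_T:T\to\PP^R$ satisfy
\[
\deg\Phi_T^*\cO(1)\le 2g^2\deg Q_T^*\cO(1).
\]
\end{lemma}

\begin{proof}
Extend the family of curves to a morphism $\pi:\mathcal C\to T$ from a smooth projective surface. The bundle $\mathcal E=\pi_*\omega_{\mathcal C/T}$ has rank $g$, and $\deg\mathcal E\ge0$ by Fujita's theorem \cite{Fuj}. Let $P$ be the pull-back to $T$ of the hyperplane in $\PP^b$ of divisors containing $0$. We claim that the coefficients $a_{ij}$ define a morphism of sheaves
\begin{equation}\label{eq:evaluation}
\mathcal E\to\cO_T(2gP)^{\oplus 2gk}.
\end{equation}

Let $t$ be a local coordinate at a point of $T$, and let $m\ge0$ be the multiplicity of $P$ there. The branch divisor is defined by a polynomial in $x$ whose coefficients are holomorphic in $t$, and whose constant term vanishes to order exactly $m$. So there is $\varepsilon>0$ such that for small $t\neq0$, the disc $|x|<\varepsilon|t|^m$ contains no branch point. This disc lifts isomorphically to a neighbourhood of each $p_i$ in the fibre $C_t$. For a local section $\omega$ of $\mathcal E$, Parseval's identity on the lifted disc gives
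\[
|t^{(j+1)m}a_{ij}(t)|^2\ll \int_{C_t}|\omega_t\wedge\overline{\omega_t}|,
\]
with a constant independent of $t$. The right-hand side is integrable near $t=0$, because $\omega\wedge dt$ is a holomorphic $2$-form on $\mathcal C$ and $\pi$ is proper. A square-integrable holomorphic function on a punctured disc extends over the origin. Thus $a_{ij}$ has a pole of order at most $(j+1)m\le 2gm$, which proves the claim.

Taking the $g$-th exterior power of \eqref{eq:evaluation}, we see that $\Phi_T$ is given by sections of $\cO_T(2g^2P)\otimes(\det\mathcal E)^{-1}$. This bundle has degree at most $2g^2\deg P$.
\end{proof}

\subsection{Degeneracy loci}
For $m=(m_1,\dots,m_k)$ with $0\le m_i\le 2g$ and for $1\le e\le g$, define
\[
\Hur(m,e)=\Big\{(C,x,p_1,\dots,p_k)\in\Hur: h^0\Big(K_C-\sum m_ip_i\Big)\ge e\Big\}.
\]

\begin{proposition}\label{prop:loci}
The set $\Hur(m,e)$ is closed, and has at most $(6g^4)^{6g}$ irreducible components.
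\end{proposition}

\begin{proof}
Represent $\Phi$ by a matrix with $g$ rows and with columns indexed by the pairs $(i,j)$. The condition says that the columns in $J=\{(i,j):j<m_i\}$ have rank at most $g-e$. Independent columns extend to a basis. So the condition is equivalent to the vanishing of all maximal minors which use more than $g-e$ columns from $J$. Hence $\Hur(m,e)$ is the preimage of a linear subspace under $\Phi$.

Let $V$ be a connected component of $\Hur$. It is smooth and $(Q,\Phi)$ is quasi-finite on it. By Zariski's main theorem, $V$ is open and dense in a variety $\overline V$ which is finite over $\PP^b\times\PP^R$. Let $D_1,D_2$ be the pull-backs to $\overline V$ of the two hyperplane bundles. They are globally generated, and $D_1+D_2$ is ample.

For $0\le j<b$, the intersection of general divisors represents $D_1^{b-1-j}D_2^j$ by an effective $1$-cycle with no component in $\overline V\setminus V$. Applying Lemma~\ref{lem:height} to each component gives
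\[
D_1^{b-1-j}D_2^{j+1}\le 2g^2\,D_1^{b-j}D_2^{j}.
\]
It follows that
\[
(D_1+D_2)^b\le(1+2g^2)^bD_1^b=(1+2g^2)^b\deg(Q|_V).
\]
A locus cut out by sections of $D_2$ is also cut out by sections of $D_1+D_2$. We apply Lemma~\ref{lem:bezout} and sum over $V$. The number of components is then at most
\[
\Big((1+2g^2)\binom k2\Big)^b\le(6g^4)^{6g}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
It suffices to cover $\cH_{d,g,r}$ by at most $(2g)^{24g}$ irreducible subsets. The curves with $H^1(\cO_C(1))=0$ form an irreducible or empty set, since $\cM_g$ and the Picard varieties are irreducible and $h^0(\cO_C(1))$ is constant on this set.

For any other curve, $K_C(-1)$ is the class of an effective divisor of degree $2g-2-d$. By Lemma~\ref{lem:pencil} we may write $\cO_C(1)=K_C-\sum m_ip_i$ for some point of $\Hur$. This point lies in $\Hur(m,e)$ with $e=h^0(\cO_C(1))$. Since $\sum m_i=2g-2-d$, there are at most $2^{4g-2}$ possibilities for $m$, and there are at most $g$ for $e$.

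On each component of $\Hur(m,e)$, consider the open subset where $H^0(K_C-\sum m_ip_i)$ has dimension exactly $e$. These spaces form a vector bundle over it. The $(r+1)$-tuples of sections which define a non-degenerate embedding therefore form an irreducible or empty variety. The images of these varieties cover the remaining part of $\cH_{d,g,r}$. By Proposition~\ref{prop:loci},
\[
N(d,g,r)\le1+g\,2^{4g-2}(6g^4)^{6g}\le(2g)^{24g}.
\]

If $r\le d-g$ then $\cM^r_{g,d}=\cM_g$. Otherwise every series of degree $d$ and dimension $r$ is special. Then $\cM^r_{g,d}$ is empty, or it is the union of the images of the sets $\Hur(m,r+1)$ with $\sum m_i=2g-2-d$. The same bound follows.
\end{proof}

\section{Curves on projected surfaces}\label{sec:pinch}

We keep the notation of Section~\ref{sec:ordinary}. Let $A$ be a very ample line bundle on $S$ such that
\begin{equation}\label{eq:hyp}
A-4H-K,\qquad A-13H-4K,\qquad sH-A-K\qquad\text{are ample.}
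\end{equation}
Let $C\in|A|$ be general. Then $C$ is smooth, avoids $Z$ and the nodes of $D$, and meets $D$ transversally. The pairs of distinct points identified by $f$ form a family of dimension at most one, and each pair imposes two conditions on $|A|$. So $f$ embeds $C$ in $\PP^3$. The goal of this section is the following.

\begin{proposition}\label{prop:extend}
Let $(S_t,f_t,C_t)$ be a deformation of $(S,f,C)$ over a disc. Let $C'_t\subset\PP^3$ be a family of curves over the same disc, and let $k\ge1$. Suppose that $C'_t$ agrees with $f_t(C_t)$ modulo $t^k$, and differs from it modulo $t^{k+1}$ by $t^k\nu$, where $\nu\in H^0(C,N_{C/\PP^3})$. Then the image of $\nu$ in $H^0(C,N_f|_C)$ extends to a section of $N_f$ on $S$.
\end{proposition}

By \eqref{eq:hyp} and Kodaira vanishing, the restriction map
\begin{equation}\label{eq:restrict}
H^0(S,sH-D)\to H^0(C,sH-D)
\end{equation}
is bijective. So by \eqref{eq:Nf}, what has to be shown is that a certain section of $K+4H$ vanishes on $Z$.

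\subsection{A residue computation}
Let $G$ be an adjoint form, and let $w\in\Delta$ be neither a triple point nor a pinch point. On the normal plane to $\Delta$ at $w$, the form $F$ induces a non-degenerate quadratic form and $G$ induces a linear form. Both take values in the fibre of $\cO(s)$. Their difference has a unique critical point, and we denote the critical value by $\Theta_G(w)$.

In the three normal forms, along the $z$-axis, one computes
\begin{equation}\label{eq:theta}
\begin{array}{lll}
F=xy, & G=\alpha x+\beta y, & \Theta_G=-\alpha\beta,\\[2pt]
F=xyz, & G=\alpha xz+\beta yz+\gamma xy,\quad & \Theta_G=-\alpha\beta z,\\[2pt]
F=x^2-zy^2,\quad & G=\alpha x+\beta y, & \Theta_G=\beta^2/(4z)-\alpha^2/4.
\end{array}
\end{equation}
Here $\alpha,\beta,\gamma$ are holomorphic functions. By the second line, $f^*\Theta_G$ vanishes on both branches at each node of $D$, so it is regular there. By the third line it has at most a double pole at each point of $Z$, where $z=v^2$. Thus $f^*\Theta_G$ is a section of $\cO_D(sH)(2Z)$.

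\begin{lemma}\label{lem:residue}
Suppose that some $\Psi\in H^0(C,sH)$ agrees with $f^*\Theta_G$ at every point of $C\cap D$. Then $f^*G$, viewed as a section of $sH-D$, vanishes on $Z$.
\end{lemma}

\begin{proof}
By \eqref{eq:hyp} we have $H^1(S,sH-A)=0$, so $\Psi$ extends to $S$. Dividing $f^*\Theta_G-\Psi|_D$ by the equation of $C$ gives a section
\[
\theta\in H^0\big(D,\cO_D(sH-A)(2Z)\big).
\]
Fix $p\in Z$, and use the normal form at $p$. There $f^*G=u(\alpha v+\beta)$, so we must show that $\beta(0)=0$. By \eqref{eq:theta}, the coefficient of $v^{-2}$ in $\theta$ is a non-zero multiple of $\beta(0)^2$.

Recall that $\cI_Z(K+3H)$ is globally generated. By Lemma~\ref{lem:jets} and \eqref{eq:hyp}, there is a section $\psi$ of $A-4H$ whose first-order jet is $v$ at $p$, and is zero at all other points of $Z$. By \eqref{eq:conductor}, the dualizing sheaf of $D$ is $\omega_D=\cO_D((s-4)H)$. Hence $\psi\theta$ is a section of $\omega_D(p)$. By the residue theorem its residue at $p$ vanishes, and so $\beta(0)^2=0$.
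\end{proof}

\subsection{Extending deformations}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
Let $F_t$ be an equation of $f_t(S_t)$, holomorphic in $t$, with $F_0=F$. The singular curves $\Delta_t$ form a locally trivial family. The dimension of $H^0(\cI_{\Delta_t}(s))$ is constant, by \eqref{eq:adjoints} and Kodaira vanishing. So every adjoint form for $F$ extends to a holomorphic family of adjoint forms for $F_t$. Combining this with \eqref{eq:adjoints} and \eqref{eq:restrict}, we obtain:
\begin{itemize}
\item[$(\ast)$] every section of $\cO_C(sH)$ vanishing on $C\cap D$ equals $G_0|_C$ for some holomorphic family of adjoint forms $G_t$.
\end{itemize}

Let $G_t$ be any such family and let $q\in C\cap D$. Near $f(q)$ choose coordinates, depending holomorphically on $t$, in which $F_t=xy$ and $G_t=\alpha x+\beta y$. We may assume that $C\subset\{x=0\}$, so that $y$ is a local coordinate on $C$. We have
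\[
F_t-t^kG_t=(x-t^k\beta)(y-t^k\alpha)-t^{2k}\alpha\beta.
\]
By the implicit function theorem, there is a holomorphic family of points $q_t\in C'_t$ with $q_0=f(q)$ on which $y=t^k\alpha$. By \eqref{eq:theta},
\begin{equation}\label{eq:value}
(F_t-t^kG_t)(q_t)=t^{2k}\,\Theta_{G_0}(f(q))+O(t^{2k+1}).
\end{equation}

We claim that for each $j$ with $k<j\le2k$, there is a family of adjoint forms $G_t$ such that $G_0|_C=dF(\nu)$ and
\[
(F_t-t^kG_t)|_{C'_t}=t^j\Psi_t
\]
for a holomorphic family of sections $\Psi_t$ of $\cO_{C'_t}(s)$.

Since $F_t$ vanishes on $f_t(C_t)$, its restriction to $C'_t$ is $t^k\,dF(\nu)+O(t^{k+1})$. The section $dF(\nu)$ vanishes on $C\cap D$, so $(\ast)$ proves the claim for $j=k+1$. Suppose that it holds for some $j<2k$. Then \eqref{eq:value} shows that $\Psi_0$ vanishes on $C\cap D$. By $(\ast)$ we have $\Psi_0=G'_0|_C$ for a family of adjoint forms $G'_t$. Replacing $G_t$ by $G_t+t^{j-k}G'_t$ leaves $G_0$ unchanged, and proves the claim for $j+1$.

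Now take $j=2k$. By \eqref{eq:value}, the section $\Psi_0$ agrees with $f^*\Theta_{G_0}$ on $C\cap D$. Lemma~\ref{lem:residue} shows that $f^*G_0$ is a section of $\cI_Z(K+4H)=N_f$. Its restriction to $C$ is $dF(\nu)$, as required.
\end{proof}

\section{Constructing many families}\label{sec:many}

\subsection{The surfaces}
Let $S_0$ be the blow-up of the ball quotient $X_0$ at one point, with exceptional curve $E_0$ and canonical bundle $K_0$. The blow-up serves only to adjust the degree and the genus. Fix an ample line bundle $L_0$ on $S_0$ such that $L_0-E_0$ and $L_0\pm K_0$ are nef, and put $B_0=K_0+4L_0$.

Let $X\to X_0$ be a connected \'etale cover of degree $n$, and let $\pi:S\to S_0$ be its base change. Then $S$ is the blow-up of $X$ at $n$ points, with exceptional curves $E_1,\dots,E_n$. Put $L=\pi^*L_0$ and $B=\pi^*B_0=K+4L$. Both $B_0$ and $B$ are very ample by Theorem~\ref{thm:adjoint}.

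We call $Y=\sum y_iE_i$ a \emph{correction of size $e$} if the $y_i$ are integers with $\sum y_i=0$ and $|y_i|\le e$. A correction has intersection number zero with every class pulled back from $S_0$. Write $M\preceq M'$ if $M'-M$ is nef. Then
\begin{equation}\label{eq:order}
\pm K\preceq L,\qquad 3L\preceq B\preceq5L,\qquad \pm Y\preceq eL.
\end{equation}
To see the last relation, note that $|Y\cdot E_i|\le e\le eL\cdot E_i$, while any other irreducible curve $\Gamma$ satisfies $|Y\cdot\Gamma|\le e\,\pi^*E_0\cdot\Gamma\le eL\cdot\Gamma$.

We use two kinds of pairs $(H,A)$ of line bundles on $S$, each with an auxiliary bundle $M$.

\begin{definition}
A pair of the \emph{first kind} is given by
\[
H=5B-Y_1,\qquad A=5aB-Y_2,\qquad M=H,
\]
where $25\le a\le n$, and $Y_1,Y_2$ are corrections of sizes $1$ and $a$. A pair of the \emph{second kind} is given by
\[
H=5aB,\qquad M=5B-Y,\qquad A=H+M-K,
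\]
where $a\ge2$ and $Y$ is a correction of size $1$.
\end{definition}

In both cases it follows from \eqref{eq:order} that
\begin{equation}\label{eq:ample}
L,\quad H-K,\quad A-K,\quad A-H,\quad M-K-4B,\quad A-2M\quad\text{are ample.}
\end{equation}
Moreover $H$, $A$ and $H-B$ are very ample by Theorem~\ref{thm:adjoint}. In particular
\begin{equation}\label{eq:h0}
h^0(S,H)\ge h^0(S,B)=n\,h^0(S_0,B_0)>n,
\end{equation}
where the equality comes from Kodaira vanishing and the multiplicativity of Euler characteristics in \'etale covers.

For a pair of the first kind we have $14L\preceq H\preceq 26L$ and $14aL\preceq A\preceq26aL$. Hence $s=H^2\ge196n$, and \eqref{eq:hyp} holds.

\subsection{The families of curves}
Fix a pair $(H,A)$ of either kind, and define $d$ and $g$ by
\[
d=H\cdot A,\qquad 2g-2=A\cdot(A+K).
\]
Let $S_q$ be the blow-up of $X$ at a tuple $q$ of $n$ distinct points. Every line bundle on $S$ is the sum of a pull-back from $X$ and a combination of the $E_i$, so it extends to the family of all $S_q$. Let $U\subset X^n$ be the non-empty Zariski open set of tuples for which \eqref{eq:ample} holds on $S_q$.

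Consider the tuples $(q,\xi,\eta,s_0,\dots,s_r,\sigma)$ with
\[
q\in U,\quad \xi,\eta\in\Pic^0(X),\quad s_i\in H^0(S_q,H+\xi),\quad\sigma\in H^0(S_q,A+\eta).
\]
The higher cohomology of these line bundles vanishes. So after choosing a Poincar\'e bundle, the tuples form a vector bundle over $U\times\Pic^0(X)^2$, compatibly with base change. Let $P_r$ be the open subset on which the $s_i$ are linearly independent and define a morphism $f:S_q\to\PP^r$, and on which $\sigma$ defines a smooth curve $C$ embedded by $f$. It is smooth, and irreducible if non-empty.

Since $A-H$ is ample, restriction gives $H^0(S_q,H+\xi)\cong H^0(C,H+\xi)$. In particular $f(C)$ is non-degenerate, and we get a morphism
\[
\varphi:P_r\to\cH_{d,g,r}.
\]
We denote its image by $W_r(X)$.

\begin{lemma}\label{lem:disjoint}
Let $X$ and $X'$ be non-isomorphic covers, equipped with pairs of the same kind having the same $d$ and $g$. Then $W_r(X)\cap W_r(X')=\varnothing$.
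\end{lemma}

Here and below, covers are compared as abstract surfaces.

\begin{proof}
Take a point of $P_r$, and absorb $\xi,\eta$ into $H,A$ and $M$. This does not affect \eqref{eq:ample}. The bundle $M|_C$ is $\cO_C(1)$ for the first kind and $K_C(-1)$ for the second, so it is determined by the embedded curve.

By Theorem~\ref{thm:adjoint}, $|M|$ embeds $S_q$ as an intersection of quadrics. Since $A-2M$ and $A-M$ are ample, we have $H^0(S_q,M)=H^0(C,M)$, and every quadric containing $C$ contains $S_q$. So $S_q$ is the intersection of the quadrics through $C$ in its embedding by the complete series of $M|_C$. Finally, $X$ is the minimal model of $S_q$.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $p\in P_r$ correspond to a triple $(S,f,C)$, where $f$ is an immersion at each point of $C$. Let $\nu\in H^0(C,N_{C/\PP^r})$. If the image of $\nu$ in $H^0(C,N_f|_C)$ extends to a section of $N_f$, then $\nu$ lies in the image of $d\varphi_p$.
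\end{lemma}

\begin{proof}
On an affine cover of $S$, lift the extension to sections $w_i$ of $f^*T_{\PP^r}$. By \eqref{eq:normal}, we may add vector fields on $S$ to arrange that each $w_i$ induces $\nu$ on $C$. The differences $w_i-w_j$ are then vector fields on $S$ tangent to $C$. They define a first-order deformation of the pair $(S,C)$, and the $w_i$ extend $f$ to it. The resulting deformation of $f(C)$ is $\nu$.

It remains to see that every first-order deformation of $(S,f,C)$ comes from a tangent vector to $P_r$. Since $H^1(X,T_X)=0$, the deformation of the blow-up $S$ is obtained by moving the points $q$. Two extensions of a line bundle differ by an element of $H^1(S,\cO_S)=H^1(X,\cO_X)$. So the deformations of $f^*\cO(1)$ and $\cO_S(C)$ are obtained by moving $\xi$ and $\eta$. By base change, the deformed sections then define a tangent vector to $P_r$.
\end{proof}

\begin{proposition}\label{prop:open}
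The set $W_r(X)$ has non-empty interior in $\cH_{d,g,r}$, for the Euclidean topology, in each of the following cases.
\begin{enumerate}
\item The pair is of the first kind and $3\le r\le n$.
\item The pair is of the second kind and $h^0(S_0,5aB_0)+5\le r\le n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Assume first that $r=3$, and let $p\in P_3$ correspond to a triple $(S,f,C)$ as in Section~\ref{sec:pinch}. Embed the analytic germ of $\cH_{d,g,3}$ at $\varphi(p)$ in its tangent space $T=H^0(C,N_{C/\PP^3})$. Write $T=T'\oplus T''$, where $T'$ is the image of $d\varphi_p$. Choose a germ of a submanifold $P'\subset P_3$ at $p$ whose tangent space maps isomorphically to $T'$. After a change of coordinates tangent to the identity, $\varphi$ identifies $P'$ with the germ of $T'$.

Suppose that the germ of $\cH_{d,g,3}$ is not contained in $T'$ as a set. Then it contains a holomorphic arc $(\gamma'(t),\gamma''(t))$ through the origin with
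\[
\gamma''(t)=t^k\nu+O(t^{k+1}),\qquad 0\neq\nu\in T''.
\]
This arc defines a family of curves $C'_t$. The arc $(\gamma'(t),0)$ lifts to $P'$, and defines a deformation $(S_t,f_t,C_t)$. Proposition~\ref{prop:extend} and Lemma~\ref{lem:tangent} give $\nu\in T'$, a contradiction. Hence $W_3(X)$ contains a neighbourhood of $\varphi(p)$.

For $r>3$, use \eqref{eq:h0} to complete the four sections defining $f$ to $r+1$ independent sections. This embeds $C$ in $\PP^r$. Every nearby curve in $\PP^r$ projects isomorphically, by the first four coordinates, onto a curve of $W_3(X)$. The remaining coordinates are sections of $H+\xi$ on that curve, and so extend to the corresponding surface. Thus every nearby curve lies in $W_r(X)$.

(2) Put $H_0=5aB_0$, so that $H=\pi^*H_0$. Six general sections of $H$ embed $S$. By \eqref{eq:h0} we can therefore choose $V\subset H^0(S,H)$ of dimension $r+1$ which contains $\pi^*H^0(S_0,H_0)$ and defines an embedding $f$. Let $C\in|A|$ be smooth, and let $p\in P_r$ correspond to $(S,f,C)$.

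The graph $\Gamma\subset S_0\times S$ of $\pi$ is the preimage of the diagonal of $S_0\times S_0$. As $B_0$ is very ample, $\cI_\Gamma\otimes(B_0\boxtimes B)$ is globally generated. The bundles $H_0-K_0-3B_0$ and $M-K-3B$ are ample. Since $\pi$ is \'etale, Lemma~\ref{lem:jets} applied to $H_0\boxtimes M$ says that
\[
H^0(S_0,H_0)\otimes H^0(S,M)\to H^0(S,J^1(H)\otimes M)
\]
is surjective, where $J^1(H)$ is the bundle of first-order jets. Now twist the exact sequence
\[
0\to N_f^\vee(H)\to V\otimes\cO_S\to J^1(H)\to0
\]
by $M$. As $H^1(S,M)=0$, we find that $H^1(S,N_f^\vee(H+M))=0$. Since $H+M=K+A$, Serre duality gives $H^1(S,N_f(-A))=0$.

So every section of $N_f|_C$ extends to $S$, and $d\varphi_p$ is surjective by Lemma~\ref{lem:tangent}. As $P_r$ is smooth, its image contains a neighbourhood of $\varphi(p)$.
\end{proof}

\subsection{Proofs of main results}
Fix a large $n$, the kind of pair, the integer $a$, and the coefficients of the corrections. Then $d$ and $g$ do not depend on the cover $X$. For $r$ as in Proposition~\ref{prop:open}, each $W_r(X)$ is irreducible and constructible with non-empty interior. Its closure is therefore an irreducible component of $\cH_{d,g,r}$. Disjoint constructible sets cannot be dense in the same component. So Lemmas~\ref{lem:covers} and~\ref{lem:disjoint} give
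\begin{equation}\label{eq:count}
N(d,g,r)\ge n^{n/2}.
\end{equation}
It remains to realize the required values of $d$ and $g$, with $n$ comparable to $g$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use pairs of the first kind. Put $h=(5B_0)^2\ge25$ and $\kappa=5B_0\cdot K_0$. If $Y_1\cdot Y_2=-\ell_1$ and $Y_2^2=-2\ell_2$, then
\begin{equation}\label{eq:dg}
d=ahn-\ell_1,\qquad g-1=\tfrac12an(ah+\kappa)-\ell_2.
\end{equation}

Given $(d,g)$ with $\lambda\le g/d\le\Lambda$, let $a$ be the integer with
\[
\frac12\le\frac a2+\frac{\kappa}{2h}-\frac gd<1.
\]
We fix $\lambda$ so large that always $a\ge4h$. Note that $a$ is bounded in terms of $\Lambda$. Put $n=\lceil d/(ah)\rceil$, and define the integers $\ell_1,\ell_2$ by \eqref{eq:dg}. Then $0\le\ell_1<ah$, and
\[
\tfrac12ahn-O_\Lambda(1)\le\ell_2\le ahn+O_\Lambda(1).
\]
So for large $g$ we have $n\ge a$ and $\ell_1\le\ell_2\le a^2n/3$. Write $\ell_2-\ell_1=a^2u+v$ with $0\le u\le n/3$ and $0\le v<a^2$.

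For large $g$ we have $3\ell_1+2u+2v\le n$. We may therefore choose, among the exceptional curves and all disjoint from each other, $\ell_1$ triples $(E,E',E'')$ and $u+v$ pairs. Let $Y_1$ be the sum of $E-E'$ over the triples. Let $Y_2$ be the sum of $E-E''$ over the triples, of $a$ times the differences of $u$ of the pairs, and of the differences of the other $v$ pairs. These are corrections of sizes $1$ and $a$, with $Y_1\cdot Y_2=-\ell_1$ and $Y_2^2=-2\ell_2$.

Hence \eqref{eq:count} holds for $3\le r\le n$. Since $n\gg_\Lambda g$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:severi}]
We use pairs of the second kind, with $a\ge 2$ fixed so that $2a/(a+1)>2-\varepsilon$. Put $A_0=5(a+1)B_0-K_0$ and $m=\frac12A_0\cdot(A_0+K_0)$, which is a positive integer. If $Y^2=-2\ell$, then
\[
g-1=mn-\ell,\qquad d=\frac{2a}{a+1}\,mn\ge\frac{2a}{a+1}(g-1).
\]
Given a large $g$, choose $n$ and $0\le\ell<m$ satisfying the first equation. Let $Y$ be the sum of the differences of $\ell$ disjoint pairs of exceptional curves. Then $d\ge(2-\varepsilon)g$, and \eqref{eq:count} holds for $r_0\le r\le n$, where $r_0=h^0(S_0,5aB_0)+5$. We conclude since $n\gg_\varepsilon g$.
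\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, apply Theorem~\ref{thm:lower} with $\Lambda=2\lambda$ and $d=\lfloor g/\lambda\rfloor$.
\end{proof}

\end{document}
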